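\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rigid complete graphs in analytic normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dewar, Kitson and Nixon conjectured that the complete graph on $2d$ vertices is rigid in every $d$-dimensional normed space. We prove that $2d+\lfloor (d+2)/8\rfloor$ vertices suffice for every norm that is real analytic away from the origin. For such norms we settle the conjecture when $d\le 5$, and in every dimension when the isometry group is large. The general case remains open.
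\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real normed space of dimension $d$ and let $p_1,\dots,p_n$ be distinct points of $V$ such that the norm is differentiable at each $p_a-p_b$. A choice of velocities for these points is an \emph{infinitesimal flex} if it preserves all the distances $\|p_a-p_b\|$ to first order. The flex is \emph{trivial} if it comes from a motion of $V$ by isometries. The complete graph $K_n$ is \emph{rigid} in $V$ if the points can be placed so that every flex is trivial. One would like to know how large $n$ must be for this to happen. If $V$ has only finitely many linear isometries, a comparison of equations and unknowns gives
\[
\binom n2\ge d(n-1),\qquad\text{that is,}\qquad n\ge 2d
\]
for $n\geq 2$. In Euclidean space, on the other hand, $K_{d+1}$ is already rigid.

The study of rigidity in non-Euclidean norms goes back to Kitson and Power~\cite{KP}; see~\cite{D1} for its relation to continuous motions. In 2020, Dewar, Kitson and Nixon conjectured that $K_{2d}$ is rigid in every normed space of dimension $d$~\cite[Remark~3.5]{DKN}, and proved this for $\ell_q^d$ with $1<q<\infty$. The conjecture is also known for all normed planes~\cite{D2}, for the cylinder and hypercylinder norms on $\R^3$ and $\R^4$~\cite{KL}, and for $\ell_\infty^d$~\cite[Proposition~3.12]{D3}. For $d\ge3$, these proofs rest on computations with an explicit formula for the norm.

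This paper treats all \emph{analytic} normed spaces, that is, those whose norm is real analytic on $V\setminus\{0\}$ (see~\cite{DHN} for the planar theory). Let $g$ be the dimension of the group of linear isometries of $V$. Our main result, Theorem~\ref{th:main}, says that $K_n$ is rigid in $V$ whenever $n\ge2d$ and
\[
d(n-2d)+g>\frac{d^2-6d+1}{8}.
\]
Thus $2d+\lfloor(d+2)/8\rfloor$ vertices always suffice, which is within a factor $17/16$ of the lower bound above, up to rounding. It follows that the conjecture holds for all analytic norms when $d\le5$, and that at most one extra vertex is needed when $d\le13$. The conjecture also follows in every dimension when $g>(d^2-6d+1)/8$. We do not prove the full conjecture: we do not remove the extra vertices for arbitrary analytic norms with $d\geq6$, and we do not treat non-analytic norms.

The proof turns rigidity into a question about secant varieties. Let $w$ be the differential of $\frac12\|\cdot\|^2$ and put
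\[
Y=\{w(z)\otimes z \mid z\in V\setminus\{0\}\}\subset V^*\otimes V .
\]
The linear forms vanishing on $Y$ are the infinitesimal isometries of $V$. When the vertices of $K_n$ move apart at very different speeds, the edges degenerate to subspaces of tangent spaces to $Y$, of dimensions $1,\dots,d$ and $1,\dots,n-d-1$. Two subspaces of complementary dimensions can be made to collide into a whole tangent space, and this is enough if no secant variety of $Y$ is defective. In the defective case a new tangent space contributes fewer than $d$ dimensions, so a smaller subspace can replace it. We control these contributions by means of the contact loci of $Y$.

Limits of frameworks at separated scales are a familiar tool in Euclidean rigidity (see, for instance,~\cite{KLM}), and so are degenerations of double points in interpolation theory~\cite{AH}. Our treatment of consecutive equal defects adapts the stationarity argument of \r{A}dlandsvik~\cite{Ad}, which was used more recently by Blomenhofer and Casarotti~\cite{BC}. For contact loci in general we refer to Chiantini and Ciliberto~\cite{CC}. Everything needed from these methods is proved below.

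\section{Preliminaries}

From now on $V$ is an analytic normed space of dimension $d\ge2$, and $V^\circ=V\setminus\{0\}$. We use the following notation:
\begin{itemize}
\item[-] $f(z)=\frac12\|z\|^2$;
\item[-] $w(z)=df(z)\in V^*$, which is homogeneous of degree one in $z$;
\item[-] $H(z)\colon V\to V^*$ is the Hessian of $f$ at $z\in V^\circ$, a symmetric linear map;
\item[-] $\psi_A(z)=w(z)(Az)$ for $A\in\End V$;
\item[-] $\fg=\{A\in\End V\mid\psi_A=0\}$ and $g=\dim\fg$;
\item[-] $\langle S\rangle$ is the linear span of a set $S$.
\end{itemize}
Differentiation and Euler's identity give
\begin{equation}\label{eq:euler}
\begin{gathered}
d\psi_A(z)=w(z)\circ A+H(z)Az,\qquad d\psi_A(z)(z)=2\psi_A(z),\\
H(z)z=w(z),\qquad w(z)(z)=2f(z).
\end{gathered}
\end{equation}

The number $\psi_A(z)$ is the derivative of $f(e^{tA}z)$ at $t=0$. Hence $\fg$ is the Lie algebra of the group of linear isometries of $V$. For distinct points $p_1,\dots,p_n$, an infinitesimal flex of $K_n$ is a solution $(\xi_1,\dots,\xi_n)\in V^n$ of
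\begin{equation}\label{eq:flex}
w(p_a-p_b)(\xi_a-\xi_b)=0\qquad(a\ne b).
\end{equation}
It is trivial if $\xi_a=Ap_a+v$ for all $a$, with $A\in\fg$ and $v\in V$.

The manifold $(V^\circ)^k$ is connected. We say that a \emph{general} $k$-tuple has a property if the property holds outside the zero set of some non-zero analytic function on $(V^\circ)^k$. A matrix with analytic entries attains its maximal rank at a general tuple. We also use repeatedly the fact that the dimension of the solution space of a linear system cannot decrease in a limit.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $H(z)$ is invertible for general $z$. In particular, $w(z)$ lies outside any given proper subspace of $V^*$ for general $z$.
\item[(ii)] For every $z\in V^\circ$, the map $\End V\to V^*$, $A\mapsto d\psi_A(z)$, is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a Euclidean norm $|\cdot|$ and let $z_0$ minimize $f(z)/|z|^2$, with minimum $m>0$. The function $f-m|\cdot|^2$ is non-negative and vanishes at $z_0$, so $H(z_0)$ is positive definite. Hence $\det H$ is not identically zero, and the image of $w$ has non-empty interior.

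(ii) For $\ell\in V^*$ define $A$ by $Av=\ell(v)z$. Then $d\psi_A(z)=2f(z)\ell+\ell(z)w(z)$. If this is zero, evaluation at $z$ gives $\ell(z)=0$, and hence $\ell=0$. So these $A$ already map onto $V^*$.
\end{proof}

For points $z_1,\dots,z_j\in V^\circ$, define
\[
\cA(z_1,\dots,z_j)=\{A\in\End V\mid d\psi_A(z_1)=\dots=d\psi_A(z_j)=0\}.
\]
For a subspace $\cA\subseteq\End V$ and a point $z\in V^\circ$, define
\[
\Phi(\cA;z)=\{v\in V\mid d\psi_A(z)(v)=0\text{ for all }A\in\cA\}.
\]
The codimension of $\Phi(\cA;z)$ in $V$ is the rank of the map $A\mapsto d\psi_A(z)$ on $\cA$. We call it the \emph{rank of $\cA$ at $z$}.

Let $z_1,z_2,\dots$ be general points. Put $\cA_0=\End V$ and
\[
\cA_j=\cA(z_1,\dots,z_j),\qquad \Phi_j=\Phi(\cA_{j-1};z_j),\qquad \rho_j=\dim\cA_{j-1}-\dim\cA_j .
\]
Thus $\rho_j$ is the rank of $\cA_{j-1}$ at a general point, and $\dim\Phi_j=d-\rho_j$. By Lemma~\ref{lem:basic}(ii) and the inclusions $\cA_j\subseteq\cA_{j-1}$,
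\[
d=\rho_1\ge\rho_2\ge\cdots .
\]
If $\cA_{j-1}\ne\fg$, then $\psi_A(z_j)\ne0$ for some $A\in\cA_{j-1}$. By~\eqref{eq:euler} this gives $z_j\notin\Phi_j$, and so $\rho_j>0$. Let $N$ be the last index with $\rho_N>0$. We then have
\begin{equation}\label{eq:sum}
\cA_N=\fg,\qquad \rho_1+\dots+\rho_N=d^2-g .
\end{equation}

\begin{remark}
Identify $\End V$ with the dual of $V^*\otimes V$. Then $\cA_j$ is the annihilator of the span of the tangent spaces to $Y$ at $j$ general points. By Terracini's lemma, $\rho_1+\dots+\rho_j$ is therefore the dimension of the $j$th secant variety of the cone $Y$. The space $\Phi_j$ is tangent to the corresponding contact locus. This interpretation motivates what follows, but the proofs use only the definitions above.
\end{remark}

\section{Numeric conditions for $K_n$ to be rigid}

Fix $n\ge2d$, and put
\[
D=n-d,\qquad e=D-1 .
\]
Let $x_1,\dots,x_d$ be a basis of $V$. Let $y_1,\dots,y_e\in V^\circ$ be points at which $H$ is invertible. Consider the following linear equations for $A\in\End V$:
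\begin{align}
d\psi_A(x_i)(x_l)&=0 &&(1\le l\le i\le d),\label{eq:P}\\
d\psi_A(y_k)\bigl(H(y_k)^{-1}w(y_l)\bigr)&=0 &&(1\le l\le k\le e).\label{eq:Q}
\end{align}
By~\eqref{eq:euler}, the equations with $l=i$ and $l=k$ say that $\psi_A(x_i)=0$ and $\psi_A(y_k)=0$.

\begin{proposition}\label{prop:limit}
If every solution of~\eqref{eq:P} and~\eqref{eq:Q} lies in $\fg$, then $K_n$ is rigid in $V$.
\end{proposition}

\begin{proof}
For small $\tau>0$, let $r_i=\tau^{-i}$ and $R_k=\tau^{-(n-k)}$, so that
\[
r_1\ll\dots\ll r_d\ll R_e\ll\dots\ll R_1 .
\]
Place the $n=1+d+e$ vertices at the origin $o$ and at the points $p_i=r_ix_i$ and $q_k=R_ky_k$. After subtracting a translation, we may assume that $o$ has velocity zero. The other velocities can then be written uniquely as
\[
\xi(p_i)=Ap_i,\qquad \xi(q_k)=Aq_k+R_k\eta_k,
\]
with $A\in\End V$ and $\eta_1,\dots,\eta_e\in V$. Put $G_k(y)=\psi_A(y)+w(y)(\eta_k)$. For each edge, divide~\eqref{eq:flex} by the square of the larger of the scales of its ends, and write $\epsilon$ for the ratio of the smaller scale to the larger. The equations become
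\[
\begin{array}{ll}
op_i: & \psi_A(x_i)=0,\\[2pt]
p_lp_i\ \ (l<i): & \psi_A(x_i-\epsilon x_l)=0,\\[2pt]
oq_k: & G_k(y_k)=0,\\[2pt]
p_iq_k: & G_k(y_k-\epsilon x_i)=0,\\[2pt]
q_lq_k\ \ (l<k): & G_l(y_l-\epsilon y_k)-\epsilon\,w(y_l-\epsilon y_k)(\eta_k)=0 .
\end{array}
\]
Subtract each equation containing $\epsilon$ from the equation of the edge joining $o$ to its farther end, and divide by $\epsilon$. This does not change the solutions. As $\tau\to0$, the new equations converge to
\[
d\psi_A(x_i)(x_l)=0,\qquad dG_k(y_k)(x_i)=0,\qquad dG_l(y_l)(y_k)+w(y_l)(\eta_k)=0 .
\]

Let $(A,\eta)$ solve the limit system. Then $A$ satisfies~\eqref{eq:P}. Since the $x_i$ form a basis, we have $dG_k(y_k)=0$, that is,
\begin{equation}\label{eq:eta}
\eta_k=-H(y_k)^{-1}d\psi_A(y_k).
\end{equation}
The last group of equations now gives $w(y_l)(\eta_k)=0$ for $l<k$. Evaluating $dG_k(y_k)=0$ at $y_k$ gives $2\psi_A(y_k)+w(y_k)(\eta_k)=0$. Together with $G_k(y_k)=0$, this shows that $w(y_k)(\eta_k)=0$ as well. By~\eqref{eq:eta} and the symmetry of $H(y_k)$, the map $A$ satisfies~\eqref{eq:Q}. Hence $A\in\fg$, and then $\eta=0$ by~\eqref{eq:eta}.

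The limit system thus has at most $g$ independent solutions, and so does the original system for small $\tau$. The pairs $(A,0)$ with $A\in\fg$ provide $g$ independent solutions, all of them trivial flexes. Hence there are no others.
\end{proof}

We next choose the $x_i$ and $y_k$. Put
\[
u=\max\{N-D,\,0\},\qquad j^*=2D+1-j .
\]

\begin{theorem}\label{th:criterion}
Suppose that $u\le D$, that the numbers $\rho_j$ with $D-u<j\le D$ are distinct, and that
\begin{equation}\label{eq:mirror}
\rho_j+\rho_{j^*}\le d\qquad(D-u<j\le D).
\end{equation}
Then $K_n$ is rigid in $V$.
\end{theorem}

\begin{proof}
Divide the points to be chosen into the $D$ groups
\[
\{x_i,y_{d-i}\}\ \ (1\le i\le d-1),\qquad\{x_d\},\qquad\{y_k\}\ \ (d\le k\le e).
\]
Take general points $z_1,\dots,z_{D+u}$. For $D-u<j\le D$ we have $\rho_{j^*}\ge1$, so $1\le\rho_j\le d-1$ by~\eqref{eq:mirror}. For each such $j$ we \emph{split} the group with $i=\rho_j$, by setting
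\[
x_{i}=z_j,\qquad y_{d-i}=z_{j^*}.
\]
Assign $z_1,\dots,z_{D-u}$ to the remaining $D-u$ groups, in any order. If $z_j$ is assigned to a one-element group, set that element equal to $z_j$. If it is assigned to $\{x_i,y_{d-i}\}$, set
\[
x_i=z_j,\qquad y_{d-i}=z_j+\epsilon v_j,
\]
where $v_j$ will be chosen below. The $x_i$ form a basis, and $H$ is invertible at each $y_k$ for small $\epsilon$.

For each unsplit two-element group, replace the equation $\psi_A(y_{d-i})=0$ by
\[
\epsilon^{-1}\bigl(\psi_A(z_j+\epsilon v_j)-\psi_A(z_j)\bigr)=0 .
\]
This does not change the system, because $\psi_A(x_i)=0$ is one of its equations. Now let $\epsilon\to0$. The limit system says that, for each $j$, the form $d\psi_A(z_j)$ vanishes on a certain subspace $L_j\subseteq V$. We claim that
\begin{equation}\label{eq:span}
L_j+\Phi_j=V\qquad(1\le j\le D+u).
\end{equation}
Suppose this is known, and let $A$ solve the limit system. If $A\in\cA_{j-1}$, then $d\psi_A(z_j)$ vanishes on both $L_j$ and $\Phi_j$, so $A\in\cA_j$. By induction $A\in\cA_{D+u}$, which equals $\fg$ by~\eqref{eq:sum}. For small $\epsilon\ne0$ the solution space of~\eqref{eq:P} and~\eqref{eq:Q} therefore has dimension at most $g$. It contains $\fg$, so it equals $\fg$, and Proposition~\ref{prop:limit} applies.

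It remains to prove~\eqref{eq:span}. In the rest of the proof, $y_k$ denotes the value at $\epsilon=0$. There are three cases.

\smallskip\noindent
(i) Let $j\le D-u$. If the group of $z_j$ is $\{x_d\}$, or $\{y_k\}$ with $k\ge d$, then $L_j=V$ by Lemma~\ref{lem:basic}(i). If the group is $\{x_i,y_k\}$ with $i+k=d$, then $L_j$ is spanned by $v_j$ and the $d-1$ vectors
\[
x_1,\dots,x_i,\qquad H(z_j)^{-1}w(y_1),\dots,H(z_j)^{-1}w(y_{k-1}).
\]
A point $z_a$ occurs among both the $x$'s and the $y$'s only as $x_{i'}=y_{d-i'}$, and $i'\le i$ implies $d-i'\ge k$. Hence $x_1,\dots,x_i,y_1,\dots,y_{k-1}$ are distinct members of the general tuple. By Lemma~\ref{lem:basic}(i), the displayed vectors are independent. Choosing $v_j$ outside their span gives $L_j=V$.

\smallskip
In the other two cases $\rho_j>0$, so $z_j\notin\Phi_j$. The quotient
\[
W=V/(\Phi_j+\langle z_j\rangle)
\]
has dimension $\rho_j-1$. Since $z_j\in L_j$, we must show that $L_j$ maps onto $W$. Call a point $z_a$ \emph{earlier} if $a<j$ and \emph{later} if $a>j$. The space $W$ does not depend on the later points, and it is unchanged when the earlier points are permuted. The latter fact has the following consequence for general tuples. If the images in $W$ of the earlier points span a space of dimension $r$, then any $r$ of these images are independent. The same holds for the vectors $H(z_j)^{-1}w(z_a)$ with $a<j$.

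\smallskip\noindent
(ii) Let $D-u<j\le D$. Then $L_j=\langle x_1,\dots,x_{\rho_j}\rangle$ with $x_{\rho_j}=z_j$. The numbers $\rho_j,\dots,\rho_D$ decrease strictly. So the other $\rho_j-1$ generators are the $D-j$ later points $z_{j+1},\dots,z_D$, together with $\rho_j-1-(D-j)$ earlier points. The points $z_1,\dots,z_j$ span a space of dimension $\min\{j,d\}$. Hence the earlier points span a subspace of $W$ of dimension at least
\[
\min\{j,d\}-(d-\rho_j)-1\ \ge\ \rho_j-1-(D-j),
\]
where we used $D\ge d$ and $D\ge j$. The earlier generators of $L_j$ are therefore independent in $W$. The later generators are general, so they complete the earlier ones to a basis of $W$.

\smallskip\noindent
(iii) Let $D<j\le D+u$. Then $z_j=y_k$ with $k=d-\rho_{j^*}$, and $k\ge\rho_j$ by~\eqref{eq:mirror}. The space $L_j$ is spanned by $z_j$ and $k-1$ vectors $H(z_j)^{-1}w(z_a)$ with distinct indices $a\ne j$. There are at least $d$ earlier points, so their vectors span $V$, and hence any $\rho_j-1$ of them form a basis of $W$. If $L_j$ has at least $\rho_j-1$ earlier generators, we are done. Otherwise its earlier generators are independent in $W$. By Lemma~\ref{lem:basic}(i) and $k-1\ge\rho_j-1$, they span $W$ together with the later generators.
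\end{proof}

To apply Theorem~\ref{th:criterion} we need to know how the sequence $(\rho_j)$ can decrease. Let $t$ be the largest index such that $\rho_t=d$ or $\rho_{t-1}=\rho_t>0$. Then
\begin{equation}\label{eq:strict}
d>\rho_{t+1}>\dots>\rho_N>0 ,
\end{equation}
where the list is empty if $t=N$.

\begin{proposition}\label{prop:plateau}
We have $\ td+\sum_{j>t}\rho_j\le d^2-g$. In particular, $t\le d$.
\end{proposition}

\begin{proof}
If $\rho_t=d$, this follows from~\eqref{eq:sum}. So assume that $\rho_{t-1}=\rho_t=s$ with $0<s<d$.

We first find a fixed subspace of $\End V$ which has rank $s$. Let $z_1,\dots,z_{t-1},z$ be general, and let $\sigma$ be obtained from $(z_1,\dots,z_{t-1})$ by deleting one point. Then
\[
\Phi(\cA(\sigma);z)\subseteq\Phi(\cA(z_1,\dots,z_{t-1});z).
\]
Both spaces have dimension $d-s$, so they are equal. Thus $\Phi(\cA(\sigma);z)$ does not change when one point of a general $(t-2)$-tuple $\sigma$ is replaced by another general point. Replacing the points one at a time shows that this space depends only on $z$; call it $\Phi(z)$. Let $\cB$ be the span of the spaces $\cA(\sigma)$ for general $\sigma$. Finitely many of them span $\cB$, so $\Phi(\cB;z)=\Phi(z)$ for general $z$. Hence $\cB$ has rank $s$ at a general point.

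Next we bound $\dim\cB$. Let $\Psi\colon V^\circ\to\cB^*$ send $z$ to the functional $A\mapsto\psi_A(z)$. Near a general point $z$, the map $\Psi$ has constant rank $s$. Moreover $\ker d\Psi(z)=\Phi(z)$, and this space does not contain $z$. Let $C$ be a general $s$-dimensional subspace of $V$ through $z$, so that $V=C\oplus\Phi(z)$. By the constant rank theorem, $\Psi(C\setminus\{0\})$ contains the image of a neighbourhood of $z$. Suppose that $A\in\cB$ vanishes on $C$. Then $\psi_A$ vanishes on $C\setminus\{0\}$, hence near $z$, and hence everywhere. So the kernel of the restriction map $\cB\to\Hom(C,V)$ lies in $\fg$.

Write $g_k$ for the dimension of the restriction of $\fg$ to the span of $k$ general vectors. We have just shown that
\[
\dim\cB\le ds+g-g_s .
\]
The differences $g_k-g_{k-1}$ are non-increasing, and $g_0=0$, $g_d=g$. Hence $g_s\ge gs/d$.

Finally, let $0\le j\le t-1$. The space $\cB\cap\cA_j$ contains $\cA(z_1,\dots,z_j,z'_{j+1},\dots,z'_{t-1})$ for general auxiliary points $z'_a$. Its rank at $z_{j+1}$ is therefore at least $\rho_t=s$. Since $\cA_t\subseteq\cB$, it follows that $\dim\cA_t\le\dim\cB-ts$. Thus
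\[
0\le\sum_{j>t}\rho_j=\dim\cA_t-g\le(d-t)s-g_s\le\frac sd\bigl(d(d-t)-g\bigr).
\]
The last bracket is consequently non-negative. As $s<d$, we conclude that $\sum_{j>t}\rho_j\le d(d-t)-g$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $V$ be an analytic normed space of dimension $d\ge2$ whose group of linear isometries has dimension $g$. If $n\ge2d$ and
\begin{equation}\label{eq:main}
d(n-2d)+g>\frac{d^2-6d+1}{8},
\end{equation}
then $K_n$ is rigid in $V$.
\end{theorem}

\begin{proof}
Put $a_j=d$ for $j\le t$ and $a_j=\rho_j$ for $j>t$. By~\eqref{eq:strict} and Proposition~\ref{prop:plateau}, the sequence $a_t,\dots,a_N$ is strictly decreasing, $\sum_j a_j\le d^2-g$, and $t\le d\le D$. We claim that
\begin{equation}\label{eq:claim}
a_{D-i}+a_{D+1+i}\le d\qquad\text{whenever }0\le i\le D-t\text{ and }a_{D+1+i}>0 .
\end{equation}

The claim implies the theorem. Indeed, $a_t=d$, so the case $i=D-t$ shows that $N\le2D-t$. Hence $u\le D-t$, and every $j$ with $D-u<j\le D$ satisfies $j>t$. The corresponding $\rho_j$ are distinct by~\eqref{eq:strict}, and~\eqref{eq:claim} gives~\eqref{eq:mirror}. So Theorem~\ref{th:criterion} applies.

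Suppose that~\eqref{eq:claim} fails for some $i$. Put $a=a_{D+1+i}$ and $c=d-a_{D-i}$, so that $a\ge c+1$. Strict decrease gives $d-c\ge a+2i+1$, and hence
\begin{equation}\label{eq:range}
0\le c\le\frac d2-1-i .
\end{equation}
It also gives
\[
\sum_{j\le D-i}a_j\ge(D-i)d-\frac{c(c+1)}2,\qquad
\sum_{j=D-i+1}^{D+1+i}a_j\ge(2i+1)(a+i).
\]
Add these inequalities, and use $\sum_ja_j\le d^2-g$, $a\ge c+1$ and $D-d=n-2d$. We obtain
\[
d(n-2d)+g\le F(c),\qquad\text{where}\quad F(c)=id+\frac{c(c+1)}2-(2i+1)(c+i+1).
\]
The function $F$ is convex, so on the interval~\eqref{eq:range} it is largest at an endpoint. The values there are
\[
F(0)=i(d-3)-2i^2-1\le\frac{(d-3)^2}8-1=\frac{d^2-6d+1}8
\]
and
\[
F\Bigl(\frac d2-1-i\Bigr)=\frac12\Bigl(\frac d2-1-i\Bigr)\Bigl(\frac d2-i\Bigr)-\frac d2\le\frac{d^2-6d}8 .
\]
This contradicts~\eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:main}
In every analytic normed space of dimension $d\ge2$, the graph $K_n$ is rigid for all $n\ge2d+\lfloor(d+2)/8\rfloor$. In particular, $K_{2d}$ is rigid if $d\le5$, and $K_{2d+1}$ is rigid if $d\le13$.
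\end{corollary}

\begin{proof}
We have $d\lfloor(d+2)/8\rfloor\ge d(d-5)/8>(d^2-6d+1)/8$.
\end{proof}

\begin{remark}
When $g=0$, the count in the introduction shows that no $K_n$ with $2\le n<2d$ is rigid. So for $d\le5$ the graph $K_{2d}$ is the smallest non-trivial rigid complete graph in every analytic normed space with finitely many linear isometries, and it has no redundant edge. For $d=6$, inequality~\eqref{eq:main} with $n=12$ fails only when $g=0$.
\end{remark}

We end with three families of norms for which the conjecture of Dewar, Kitson and Nixon follows beyond dimension five.

\begin{example}
Let $V=\R^k\oplus\R^{d-k}$ carry an analytic norm that is invariant under the orthogonal group of the first summand. Suppose that $k\ge d/2$. Then
\[
g\ge\binom k2\ge\frac{d(d-2)}8>\frac{d^2-6d+1}8 ,
\]
so $K_{2d}$ is rigid in $V$ by Theorem~\ref{th:main}.
\end{example}

\begin{example}
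Let $V$ be a space of matrices with an analytic unitarily invariant norm, such as a Schatten $q$-norm with $q$ even. Rigidity for unitarily invariant norms was studied in~\cite{KL}. The orthogonal or unitary groups act by isometries and give the following lower bounds for $g$.
\[
\begin{array}{l|c|c|c}
V & d & g\text{ at least} & (d^2-6d+1)/8\\ \hline
\text{real symmetric }3\times3 & 6 & 3 & 1/8\\
\text{complex }2\times2 & 8 & 7 & 17/8\\
\text{real }3\times3 & 9 & 6 & 7/2\\
\text{Hermitian }3\times3 & 9 & 8 & 7/2\\
\text{real symmetric }4\times4 & 10 & 6 & 41/8
\end{array}
\]
By Theorem~\ref{th:main}, $K_{2d}$ is rigid in each of these spaces.
\end{example}

\begin{example}
Suppose that $V$ contains a plane $C$ with the following property: there is no non-zero linear map $B\colon C\to V$ with $w(z)(Bz)=0$ for all $z\in C\setminus\{0\}$. Then the functions $z\mapsto w(z)(Bz)$ on $C\setminus\{0\}$ form a space of dimension $2d$. Two non-proportional homogeneous analytic functions of degree two on a plane have independent differentials at a general point. Hence a member of this space that is singular at $d$ general points $z_1,\dots,z_d$ of $C$ is zero.

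Every $A\in\cA(z_1,\dots,z_d)$ therefore vanishes on $C$, and~\eqref{eq:euler} gives $w(z_j)\circ A=0$ for all $j$. The set $w(C\setminus\{0\})$ spans $V^*$, since otherwise some $B$ of rank one would contradict the hypothesis. So the $w(z_j)$ form a basis of $V^*$, and $A=0$. By semicontinuity $\cA_d=0$, and hence $N\le d$. Theorem~\ref{th:criterion} with $n=2d$ and $u=0$ shows that $K_{2d}$ is rigid in $V$.
\end{example}

\end{document}
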